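\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\AC}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\mathcal L}
\newcommand{\ui}{[0,1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\one}{\mathbf 1}

\title[Arithmetic progressions under regular homeomorphisms]{Dichotomies for arithmetic progressions\\ under regular homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ consist of the homeomorphisms of $\ui$ with one of the following properties: Lipschitz, $\alpha$-H\"older, everywhere differentiable, absolutely continuous, or absolutely continuous together with the inverse. We show that for every analytic set $S\subset\ui$:
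\begin{itemize}
\item either some $\phi\in\G$ makes $\phi(S)\cap(0,1)$ algebraically independent;
\item or each image $\phi(S)$, $\phi\in\G$, contains an affine copy of every finite set.
\end{itemize}
For each class we determine exactly which sets satisfy the first alternative. This strengthens a theorem of Boshernitzan and Chaika on progressions and arbitrary homeomorphisms. The dichotomy fails, already for progressions, for $C^1$ homeomorphisms, and whenever a modulus of continuity is imposed on both $\phi$ and $\phi^{-1}$.
\end{abstract}
\maketitle

\section{Definitions}

We write $\lam$ for Lebesgue measure and $|J|$ for the length of an interval $J$. Intervals have positive length. A \emph{$k$-AP} is a sequence $(x+jd)_{j=0}^{k-1}$ with step $d>0$. As in \cite{BC}, a set is \emph{FAP} if it contains no $3$-AP, and \emph{RAP} if it contains a $k$-AP for every $k$.

We shall use stronger versions of both notions. A set $T\subset\ui$ is \emph{rich} if for each finite $F\subset\R$ there are $a>0$ and $b\in\R$ with $aF+b\subset T$. It is \emph{independent} if $(T\cap(0,1))\cup\{1\}$ is linearly independent over $\Q$, and \emph{strongly independent} if $T\cap(0,1)$ is algebraically independent over $\Q$. Thus
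\[
\text{rich}\Rightarrow\text{RAP},\qquad
\text{strongly independent}\Rightarrow\text{independent}\Rightarrow\text{FAP}.
\]

Let $\HH$ be the group of homeomorphisms of $\ui$, with the uniform metric. Boshernitzan and Chaika \cite[Theorem 1]{BC} proved that a meager set has an FAP image under some $\phi\in\HH$, while all such images of a non-meager Borel set are RAP. Their theorem gives no regularity for $\phi$. We ask what happens when regularity is required.

A \emph{modulus} is a continuous, strictly increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The Hausdorff measure with gauge $\omega$ is denoted by $\Lambda_\omega$. Put
\begin{align*}
\HH_\omega&=\{\phi\in\HH\mid \text{for some $C$, }\ |\phi(x)-\phi(y)|\le C\omega(|x-y|)\text{ for all }x,y\},\\
\Lip&=\{\phi\in\HH\mid\phi\text{ is Lipschitz}\},\\
\D&=\{\phi\in\HH\mid\phi\text{ has a finite derivative at every point}\},\\
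\AC&=\{\phi\in\HH\mid\phi\text{ is absolutely continuous}\}.
\end{align*}
Recall that $\Lip\cup\D\subset\AC$, and that $\HH_\omega=\Lip$ unless $\omega(t)/t\to\infty$ as $t\to0$. For $\G\subset\HH$ let $\G^{-1}=\{\phi^{-1}\mid\phi\in\G\}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $S\subset\ui$ be analytic (for instance, Borel), and let $\G$ be a class from the table below. Then precisely one of the following holds:
\begin{enumerate}
\item[\rm(1)] $\phi(S)$ is independent for some $\phi\in\G$;
\item[\rm(2)] $\phi(S)$ is rich for all $\phi\in\G$.
\end{enumerate}
Alternative {\rm(1)} holds if and only if $S$ lies in an $F_\sigma$ set $E\subset\ui$ satisfying the corresponding condition, in which $J$ runs over all subintervals of $\ui$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 &\text{\rm class}&\text{\rm condition on }E\\ \hline
\mathrm{(a)}&\G=\HH& J\setminus E\ne\emptyset\\
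\mathrm{(b)}&\G=\HH_\omega&\Lambda_\omega(J\setminus E)>0\\
\mathrm{(c)}&\D\cap\Lip\subset\G\subset\AC&\lam(J\setminus E)>0\\
\mathrm{(d)}&\D\cap\Lip\cap\AC^{-1}\subset\G\subset\AC^{-1}&\lam(E)=0\\
\mathrm{(e)}&\G=\HH_\omega^{-1},\quad \lim_{t\to0}\omega(t)/t=\infty& J\setminus E\ne\emptyset\\
\mathrm{(f)}&\AC\cap\Lip^{-1}\subset\G\subset\Lip^{-1}&\lam(E)=0
\end{array}
\]
In cases {\rm(a)--(d)}, the image in {\rm(1)} can be made strongly independent.
\end{thm}

The condition in (a) and (e) says that $S$ is meager, so (a) contains the theorem of \cite{BC}. Case (c) includes $\Lip$, $\D$ and $\AC$, and case (d) includes the group $\AC\cap\AC^{-1}$.

The threshold does depend on the class. A Cantor set of positive measure satisfies the condition in (c) but not the one in (d). For $\tau>2$, consider the $F_\sigma$ set of those $x\in\ui$ for which $|x-p/q|<q^{-\tau}$ has only finitely many solutions $(p,q)$. By (b) and Jarn\'\i k's theorem, an $\alpha$-H\"older homeomorphism can make this set FAP exactly when $\alpha\le2/\tau$.

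Strong independence is unattainable in general in (f), and in (e) with $\omega(t)=t^\alpha$. In those cases the image of the ternary Cantor set has positive Hausdorff dimension. Every proper Borel subring of $\R$ has dimension zero \cite{EM}, so the ring generated by the image contains $1/2$. This gives a nontrivial algebraic relation.

The second theorem shows that little more regularity can be demanded.

\begin{thm}\label{thm:fail}
Let $k\ge3$ and let $\K\subset\HH$ be $\sigma$-compact. There is a $\sigma$-compact set $S\subset\ui$ with no $(k+1)$-AP and with the following property. For each interval $J\subset\ui$ there is a compact $C\subset S\cap J$ such that $\phi(C)$ contains a $k$-AP for all $\phi\in\K$.
\end{thm}

\begin{cor}\label{cor:fail}
Let $k\ge3$ and let $\omega$ be any modulus.
\begin{enumerate}
\item[\rm(i)] There is a compact set with no $(k+1)$-AP whose image under every $\phi\in\HH_\omega\cap\HH_\omega^{-1}$ contains a $k$-AP.
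\item[\rm(ii)] There is a $\sigma$-compact set with no $(k+1)$-AP whose image under every $\phi\in\HH$ of class $C^1$ contains a $k$-AP.
\end{enumerate}
\end{cor}

So the FAP/RAP dichotomy holds for $\HH_\omega$ and for $\HH_\omega^{-1}$, whatever $\omega$ is, but never for their intersection. It holds for differentiable homeomorphisms, but not for continuously differentiable ones.

Let $\E$ be the $\sigma$-ideal of subsets of $\ui$ that can be covered by countably many compact null sets. Sets of positive measure and non-meager Borel sets are well known to be rich (see \cite[\S1]{BC}). The next proposition contains both facts. It also applies to some sets that are both null and meager, such as a null dense $G_\delta$ subset of the usual fat Cantor set.

\begin{prop}\label{prop:rich}
Every analytic set $S\subset\ui$ with $S\notin\E$ is rich.
\end{prop}

\begin{proof}
We use a theorem of Solecki \cite{So}: if an analytic subset of a Polish space cannot be covered by countably many members of a given family of closed sets, then it contains a $G_\delta$ set that cannot be so covered. Hence $S$ contains a $G_\delta$ set $G_0\notin\E$. Remove from $G_0$ all open rational intervals $I$ with $G_0\cap I\in\E$. What remains is a nonempty $G_\delta$ set $G$, and no nonempty relatively open subset of $G$ is in $\E$. Therefore, with $K=\overline G$,
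\begin{equation}\label{eq:self}
\lam(K\cap U)>0\quad\text{for every open set $U$ that meets }K.
\end{equation}

Let $t_1,\dots,t_n$ be distinct reals. On $\Pi=\R\times(0,\infty)$ define $\pi_i(b,a)=b+at_i$, and let $P=\bigcap_i\pi_i^{-1}(K)$. This set is closed in $\Pi$. It has positive area, because $\lam\big(\bigcap_i(K-at_i)\big)\to\lam(K)>0$ as $a\to0$. Let $X$ be the support in $\Pi$ of area measure restricted to $P$. Then $X$ is nonempty and locally compact, $X\subset P$, and $P\setminus X$ has zero area.

We claim that $X\cap\pi_i^{-1}(O)$ is dense in $X$ for each $i$ and each open $O\supset G$. Let $W\subset\Pi$ be an open set meeting $X$. Take a continuous $h\ge0$, compactly supported in $W$ and positive at some point of $X$, and set
\[
H(x)=\int_0^\infty h(x-at_i,a)\prod_{j\ne i}\one_K\big(x+a(t_j-t_i)\big)\,da .
\]
As a function of $a$, each factor of the product is a translate, by $-x/(t_j-t_i)$, of a fixed bounded integrable function. Translation is continuous in $L^1$, so $H$ is continuous. By Fubini's theorem,
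\begin{equation}\label{eq:fub}
\int_{K\cap U}H\,d\lam=\iint_{P\cap\pi_i^{-1}(U)}h\qquad\text{for all open }U\subset\R.
\end{equation}
Taking $U=\R$, we see that the open set $\{H>0\}$ meets $K$. It therefore meets $G\subset K\cap O$. By \eqref{eq:self}, the left side of \eqref{eq:fub} is positive for $U=O$. Thus $W\cap P\cap\pi_i^{-1}(O)$ has positive area and so meets $X$, which proves the claim.

Write $G=\bigcap_mO_m$ with $O_m$ open. Baire's theorem gives a point $(b,a)\in X$ lying in all the sets $\pi_i^{-1}(O_m)$. Then $b+at_i\in G\subset S$ for every $i$.
\end{proof}

The ideal $\E$ has played a similar role for sumsets. Laczkovich \cite{La} showed that each proper analytic subgroup of $\R$ lies in a null $F_\sigma$ set, and Banakh, Karchevska and Ravsky \cite{BKR} extended this to other groups and ideals. The idea of combining a Steinhaus-type property of closed sets with Baire category is taken from these papers. Here the category argument is run on the space $X$ of copies of the pattern.

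The work closest to Theorem~\ref{thm:fail} concerns the middle-$\eps$ Cantor sets $M_\eps$. Chaika \cite{Ch} and Broderick, Fishman and Simmons \cite{BFS} found progressions of length about $\eps^{-1}/\log\eps^{-1}$ in $M_\eps$, while no progression in $M_\eps$ has more than $\eps^{-1}+1$ terms \cite{BFS}. Chaika remarks that progressions persist under bi-Lipschitz maps whose constant is not too large in terms of $\eps$. This already rules out a dichotomy for $C^1$ diffeomorphisms. Corollary~\ref{cor:fail} allows arbitrary constants, arbitrary moduli and critical points, and it prescribes the length exactly.

Chaika also asks \cite[Remark 6]{Ch} whether some $M_{1/N}$ keeps a $3$-AP under all bi-Lipschitz maps. Compact sets with this property and with no $4$-AP exist by Corollary~\ref{cor:fail}, but the answer to his question is negative.

\begin{prop}\label{prop:cantor}
For each $0<\eps<1$ there is a bi-Lipschitz $\phi\in\HH$ such that $\phi(M_\eps)$ is FAP.
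\end{prop}

Theorem~\ref{thm:main} rests on Proposition~\ref{prop:rich} and on the following counterpart to it.

\begin{prop}\label{prop:ind}
Let $E\in\E$.
\begin{enumerate}
\item[\rm(i)] Some $\phi\in\D\cap\Lip\cap\AC^{-1}$ makes $\phi(E)$ strongly independent.
\item[\rm(ii)] Some $\phi\in\AC\cap\Lip^{-1}$ makes $\phi(E)$ independent.
\end{enumerate}
\end{prop}

Its proof borrows several ideas. Squeezing a set towards a finite set in general position is the method of \cite{BC}. Category constructions of independent sets go back to Mycielski \cite{My} and, for images of thin sets under smooth maps, to Kaufman \cite{Ka}. Case (a) of Theorem~\ref{thm:main} needs only these ideas; the substance of the theorem lies in (b)--(f). In part (ii) we use shifted lattices, as Keleti \cite{Ke} and M\'ath\'e \cite{Ma} did to construct large sets avoiding patterns.

Theorem~\ref{thm:main} and Proposition~\ref{prop:ind} are derived in Section~\ref{sec:main} from three lemmas, which are proved in Section~\ref{sec:lem}. The remaining statements are proved in Section~\ref{sec:fail}.

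\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:ind}}\label{sec:main}

The first lemma explains the conditions in the table.

\begin{lem}\label{lem:null}
Let $E\subset\ui$ be an $F_\sigma$ set satisfying the condition in one of the rows {\rm(a)--(f)}. Then $\lam(\psi(E))=0$ for some $\psi$ in the smallest class allowed in that row.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:ind} and Lemma \ref{lem:null}]
Clearly (1) and (2) exclude each other. It suffices to show that the failure of (2) yields a set $E$ as in the table, and that such a set yields (1).

Suppose that $\phi(S)$ is not rich, where $\phi\in\G$. The set $\phi(S)$ is analytic, so by Proposition~\ref{prop:rich} it lies in a null $F_\sigma$ set $E'\subset\ui$. Then $E=\phi^{-1}(E')$ is an $F_\sigma$ set containing $S$, and
\[
\lam(\phi(J\setminus E))=|\phi(J)|>0\quad\text{for every interval }J\subset\ui.
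\]
This gives the condition in (a) and (e) at once. It gives the one in (b) because $\lam(\phi(B))\le C\Lambda_\omega(B)$ for Borel sets $B$, and the one in (c) because absolutely continuous maps send null sets to null sets. In (d) and (f), the latter fact applied to $\phi^{-1}$ gives $\lam(E)=0$.

Conversely, let $E\supset S$ be as in the table, and take $\psi$ from Lemma~\ref{lem:null}. Then $\psi(E)\in\E$. Apply Proposition~\ref{prop:ind} to $\psi(E)$, using (i) in cases (a)--(d) and (ii) in cases (e) and (f). For the resulting $\phi$, the composition $\phi\circ\psi$ still belongs to the smallest class of the row; in (e) this uses $\omega(2t)\le2\omega(t)$. The set $\phi(\psi(S))$ is independent, and strongly so in (a)--(d).
\end{proof}

We turn to Proposition~\ref{prop:ind}. For $f\in L^1\ui$ put $\phi_f(x)=\int_0^xf\,d\lam$. In this section and the next, integrals without limits are over $\ui$. For compact sets, $K<K'$ means $\max K<\min K'$.

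A \emph{test} is a tuple $(P;K_1,\dots,K_n)$, where $n\ge1$, the polynomial $P\in\Z[y_1,\dots,y_n]$ is nonzero, and $K_1<\dots<K_n$ are nonempty compact null subsets of $(0,1)$. The test is \emph{linear} if $P=q_0+q_1y_1+\dots+q_ny_n$ with $q_1,\dots,q_n\ne0$. We say that $f$ \emph{passes} the test if $P$ has no zero in $\phi_f(K_1)\times\dots\times\phi_f(K_n)$. Since $\|\phi_f-\phi_g\|_\infty\le\|f-g\|_1$, the functions passing a given test form an open subset of $L^1$.

\begin{lem}\label{lem:step}
There is an absolute constant $A$ with the following property. Suppose we are given a test, a number $\eta>0$, and a continuous $f>0$ on $\ui$ with $\int f=1$. Then there are continuous functions $w\colon\ui\to[0,1)$ and $v\colon\ui\to\R$ such that $\int w<\eta$, $\|v-1\|_\infty<\eta$,
\begin{equation}\label{eq:A1}
\frac1{|J|}\int_Jw\le A\,w(x)\quad\text{for all intervals $J\subset\ui$ and all }x\in J,
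\end{equation}
and the function $(1-w)vf$ has integral $1$ and passes the test.
\end{lem}

\begin{lem}\label{lem:lin}
The functions passing a given linear test are dense in
\[
\F=\{f\in L^1\ui\mid f\ge\tfrac12\text{ a.e.},\ \textstyle\int f=1\}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:ind} assuming Lemmas \ref{lem:step} and \ref{lem:lin}]
Cover $E$ by an increasing sequence of compact null sets $E_m$ containing $1/2$. List as $\tau_1,\tau_2,\dots$ all tests of the form $(P;E_m\cap J_1,\dots,E_m\cap J_n)$, where $J_1<\dots<J_n$ are closed rational intervals in $(0,1)$. Any points $x_1<\dots<x_n$ of $E\cap(0,1)$ lie in one $E_m$ and are separated by such intervals. Hence, if $\phi_f\in\HH$ and $f$ passes every $\tau_j$, then $\phi_f(E)$ is strongly independent. If $\phi_f\in\HH$ and $f$ passes every linear $\tau_j$, then $\phi_f(E)$ is independent.

Part (ii) now follows from Lemma~\ref{lem:lin} and Baire's theorem, since $\F$ is closed in $L^1$ and $\phi_f\in\AC\cap\Lip^{-1}$ for $f\in\F$.

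For (i), put $f_0=1$ and define $f_j$ and $r_j$ for $j\ge1$ recursively. Apply Lemma~\ref{lem:step} to $\tau_j$ and $f_{j-1}$, with
\[
\eta_j=2^{-j-2}\min(1,r_1,\dots,r_{j-1}).
\]
This gives a positive continuous function $f_j=(1-w_j)v_jf_{j-1}$ of integral $1$. Then choose $r_j>0$ so that every $g$ with $\|g-f_j\|_1\le r_j$ passes $\tau_j$.

Since $\sum\eta_j\le1/4$, the product $V=\prod_jv_j$ converges uniformly to a positive continuous function, and its partial products are at most $e^{1/4}<2$. The continuous functions $u_N=\prod_{j\le N}(1-w_j)$ decrease to a function $u\ge0$. We have $u(x)>0$ if and only if $\sum_jw_j(x)<\infty$, and this holds almost everywhere because $\sum_j\int w_j<\infty$. So $f_j\to f=uV$ pointwise and boundedly, with $0\le f\le2$, $\int f=1$ and $f>0$ a.e. It follows that $\phi_f\in\Lip\cap\AC^{-1}$.

Next, $|f_i-f_{i-1}|\le2(|v_i-1|+w_i)$, whence
\[
\|f-f_j\|_1\le\sum_{i>j}4\eta_i\le r_j .
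\]
Thus $f$ passes every $\tau_j$.

It remains to see that $\phi_f'=f$ everywhere. As $V$ is continuous, it is enough to show for every $x\in\ui$ that the average of $|u-u(x)|$ over an interval $J\ni x$ tends to $0$ with $|J|$. If $u(x)=0$, then $0\le u\le u_N$ shows that the upper limit of these averages is at most $u_N(x)$, which tends to $0$ as $N\to\infty$. If $u(x)>0$, then $\sum_jw_j(x)<\infty$. From $0\le u_N-u\le\sum_{j>N}w_j$ and \eqref{eq:A1} we get
\[
\frac1{|J|}\int_J|u-u(x)|\le\frac1{|J|}\int_J|u_N-u_N(x)|+(A+1)\sum_{j>N}w_j(x).
\]
Let $|J|\to0$ and then $N\to\infty$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:null}, \ref{lem:step} and \ref{lem:lin}}\label{sec:lem}

We need three classical results.

\smallskip
\noindent\emph{Frostman's lemma} \cite[\S II]{Ca}. A Borel set $B\subset\ui$ with $\Lambda_\omega(B)>0$ carries a nonzero Borel measure $\mu$ such that $\mu(I)\le\omega(|I|)$ for all intervals $I$.

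\smallskip
\noindent\emph{Zahorski's lemma} \cite[Chapter 2]{Br}. Let $Z$ be an $F_\sigma$ set having density $1$ at each of its points. Then there is an approximately continuous function $h$ with $0<h\le1$ on $Z$ and $h=0$ elsewhere. Being bounded and approximately continuous, $h$ is everywhere the derivative of its indefinite integral.

\smallskip
\noindent\emph{The Coifman--Rochberg theorem} \cite{CR}. Let $M$ be the uncentered Hardy--Littlewood maximal operator on $\R$. There is an absolute constant $A$ such that $M\big((Mh)^{1/2}\big)\le A\,(Mh)^{1/2}$ a.e., for all $h\in L^1(\R)$.

\begin{proof}[Proof of Lemma \ref{lem:null}]
In (d) and (f) take the identity. In the other cases we construct a finite nonatomic measure $\mu$ with support $\ui$ and $\mu(E)=0$. The map $\psi(x)=\mu([0,x])/\mu(\ui)$ is then in $\HH$. It carries the normalized measure $\mu$ to $\lam$, so $\lam(\psi(E))=0$.

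\emph{Case} (b). List the rational subintervals of $\ui$ as $J_1,J_2,\dots$. Let $\mu_n$ be given by Frostman's lemma for $J_n\setminus E$, and put $\mu=\sum_{n\ge1}2^{-n}\mu_n$. Then $\mu(I)\le\omega(|I|)$, so $\psi\in\HH_\omega$.

\emph{Case} (c). Let $B=(0,1)\setminus E$. Choose an $F_\sigma$ set $Z\subset B$ consisting of density points of $B$, with $\lam(B\setminus Z)=0$. Zahorski's lemma applies to $Z$; take $d\mu=h\,d\lam$. This measure has full support because $Z$ has positive measure in each interval, and $\psi\in\D\cap\Lip$.

\emph{Cases} (a) \emph{and} (e). It is enough to treat (e). The set $E$ is meager, so every interval contains a Cantor set disjoint from $E$. Choose positive integers $N_1<N_2<\cdots$ such that
\[
\omega(2^{-j-2}t)\ge t\quad\text{for }0<t\le4/N_j .
\]
Let $\mu_j$ be a nonatomic probability measure with $\mu_j(E)=0$ that gives mass $1/N_j$ to each interval $[i/N_j,(i+1)/N_j]$, $0\le i<N_j$. Put $\mu=\sum_{j\ge1}2^{-j}\mu_j$.

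Let $I\subset\ui$ be an interval of length $t$. Whenever $t\ge4/N_j$ we have $\mu_j(I)\ge t-2/N_j\ge t/2$. If $4/N_{j+1}\le t<4/N_j$, it follows that $\mu(I)\ge2^{-j-2}t$, and so $\omega(\mu(I))\ge t$. If $t\ge4/N_1$, then $\mu(I)\ge t/4$, and $\omega(\mu(I))\ge\omega(1)t/4$ by concavity. Hence $\psi^{-1}\in\HH_\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let the test be $(P;K_1,\dots,K_n)$ and put $K=\bigcup_iK_i$. For an open set $B\supset K$ of small measure, let $w_0=(M\one_B)^{1/2}$. Then $0\le w_0\le1$, and $w_0=1$ on $B$. By the weak type inequality $\lam\{M\one_B>t\}\le2\lam(B)/t$, the integral of $w_0$ over any interval of length one is at most
\[
\int_0^\infty\min\big(1,2\lam(B)t^{-2}\big)\,dt=2\sqrt{2\lam(B)} .
\]
Let $w_1=w_0*\kappa$, where $\kappa$ is a continuous probability density supported so close to $0$ that $w_1=1$ on a neighborhood of $K$. Then $w_1$ is continuous, $0\le w_1\le1$, and $\int w_1\le2\sqrt{2\lam(B)}$. It satisfies \eqref{eq:A1}, since for $x\in J$ the Coifman--Rochberg theorem gives
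\[
\frac1{|J|}\int_Jw_1\le\int_\R Mw_0(x-t)\,\kappa(t)\,dt\le A\,w_1(x).
\]

Put $g=(1-w_1)f$ and $c=1/\int g$. Consider the intervals
\[
G_0=(0,\min K_1),\quad G_i=(\max K_i,\min K_{i+1})\ \ (0<i<n),\quad G_n=(\max K_n,1).
\]
Fix $B$ so small that $|c-1|<\eta$ and $\int w_1<\min(\eta,|G_0|,\dots,|G_n|)$. Then $g$ does not vanish identically on any $G_i$, so there are continuous functions $\beta_i$ supported in $G_i$ with $\int\beta_ig=1$. Since $g$ vanishes near the compact set $K$, each set $Y_i=c\,\phi_g(K_i)$ is finite.

For $s=(s_1,\dots,s_n)\in\R^n$, with $s_0=s_{n+1}=0$, define
\[
v_s=c+\sum_{i=0}^n(s_{i+1}-s_i)\beta_i .
\]
Then $\int v_sg=1$ and $\phi_{v_sg}(K_i)=Y_i+s_i$. The finite product $\prod_{y\in Y_1\times\dots\times Y_n}P(y+s)$ is a nonzero polynomial in $s$, so it is nonzero at points arbitrarily close to the origin. Fix such an $s$ with $\|v_s-1\|_\infty<\eta$. The function $v_sg$ passes the test.

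Finally, for $0<\theta<1$ put $w=\theta w_1$ and $v=v_s/\int(1-w)v_sf$. As $\theta\to1$, we have $v\to v_s$ and $(1-w)vf\to v_sg$ uniformly. Every $\theta$ close enough to $1$ therefore meets all the requirements.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Let the test be $(P;K_1,\dots,K_n)$ with $P=q_0+\sum_{i\ge1} q_iy_i$, and let $f\in\F$. After replacing $f$ by $(1-t)f+t$ for a small $t>0$, we may assume that $f\ge\frac12+\eta$ with $\eta>0$. The sets $L_i=\phi_f(K_i)$ are disjoint compact null subsets of $(0,1)$. Let $L$ be their union.

For a large integer $N$, put $Q=\sum_{i\ge1}|q_i|$, $\rho=1/(4QN)$ and
\[
\Gamma_1=\frac1N\Big(\Z+\frac1{2q_1}\Big),\qquad\Gamma_i=\frac1N\Z\quad(2\le i\le n).
\]
On $\prod_i\Gamma_i$ the polynomial $P$ takes values in $\frac1N(\Z+\frac12)$. Consequently
\begin{equation}\label{eq:lat}
|P(y)|\ge\frac1{2N}-Q\rho>0\quad\text{if }\operatorname{dist}(y_i,\Gamma_i)\le\rho\text{ for all }i.
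\end{equation}

Divide $\ui$ into intervals of lengths between $\rho/3$ and $\rho$ whose endpoints are not in $L$. Let $B_1<\dots<B_m$ be the convex hulls of their nonempty intersections with $L$. The number $m\rho/3$ is at most the measure of the closed $\rho$-neighborhood of $L$, so $m/N\to0$ as $N\to\infty$. For large $N$, each $B_l$ meets only one of the sets $L_i$, say $L_{i(l)}$. Starting from $s_0=0$, choose successively
\[
s_l\in[s_{l-1},s_{l-1}+1/N)\quad\text{with}\quad s_l+\min B_l\in\Gamma_{i(l)}\qquad(1\le l\le m).
\]

Let $G_0,\dots,G_m$ be the components of $\ui\setminus\phi_f^{-1}(\bigcup_lB_l)$, from left to right. The last one is $(\max K_n,1]$, whatever $N$ is. Set
\[
g=f+\sum_{l=1}^m\frac{s_l-s_{l-1}}{|G_{l-1}|}\one_{G_{l-1}}-\frac{s_m}{|G_m|}\one_{G_m}.
\]
Then $\int g=1$ and $\|g-f\|_1=2s_m\le2m/N\to0$. For large $N$ we have $s_m\le\eta|G_m|$, so $g\in\F$. If $x\in K_i$ and $\phi_f(x)\in B_l$, then $\phi_g(x)=\phi_f(x)+s_l$ is within $\rho$ of $\Gamma_i$. By \eqref{eq:lat}, $g$ passes the test.
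\end{proof}

\section{Proofs of Theorem \ref{thm:fail}, Corollary \ref{cor:fail} and Proposition \ref{prop:cantor}}\label{sec:fail}

We may assume that $\K$ is the union of nonempty compact sets $\K_1\subset\K_2\subset\cdots$. Fix a dense set $D\subset(0,1)$ that is linearly independent over $\Q$.

A \emph{task} is a pair $t=(I,m)$, where $I\subset(0,1)$ is an open rational interval and $m\ge1$. Put $c_t=\frac1k\min_{\phi\in\K_m}|\phi(I)|>0$. A tuple $(V_1,\dots,V_k)$ of subsets of $(0,1)$ is \emph{$t$-good} if for every $\phi\in\K_m$ there are points $x_j\in V_j$ such that $\phi(x_1),\dots,\phi(x_k)$ is a $k$-AP with step greater than $c_t$. For example, $(I,\dots,I)$ is $t$-good.

A progression has two free parameters. This lets us make any two entries of a good tuple finite.

\begin{lem}\label{lem:two}
Let $(V_1,\dots,V_k)$ be a $t$-good tuple of open sets, and let $1\le p<q\le k$. Then there is a $t$-good tuple of compact sets $F_j\subset V_j$ in which $F_p$ and $F_q$ are finite subsets of $D$.
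\end{lem}

\begin{proof}
Let $t=(I,m)$ and $\phi\in\K_m$. Take points $x_j\in V_j$ as in the definition, and compact neighborhoods $N_j\subset V_j$ of these points. For $(\psi,u,v)\in\HH\times(0,1)^2$ near $(\phi,x_p,x_q)$, put
\[
d=\frac{\psi(v)-\psi(u)}{q-p},\qquad\xi_j=\psi^{-1}\big(\psi(u)+(j-p)d\big)\quad(1\le j\le k).
\]
These quantities are well defined and continuous there, since $\phi(x_j)\in(0,1)$ and $(\psi,z)\mapsto\psi^{-1}(z)$ is continuous. We have $\xi_p=u$ and $\xi_q=v$. At $(\phi,x_p,x_q)$ we have $\xi_j=x_j$ and $d>c_t$.

So we can fix $u,v\in D$ and a neighborhood $U$ of $\phi$ such that $d>c_t$ and $\xi_j\in N_j$ for all $j$ and all $\psi\in U$. Cover $\K_m$ by finitely many such neighborhoods. Let $F_p$ and $F_q$ consist of the corresponding points $u$ and $v$, respectively. For $j\ne p,q$, let $F_j$ be the union of the corresponding sets $N_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
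A \emph{label} is a pair $\ell=(t,j)$, where $t$ is a task and $1\le j\le k$. List as $R_1,R_2,\dots$ all tuples $(\ell_0,\dots,\ell_k;\eps)$ formed by $k+1$ labels, not necessarily distinct, and a rational $\eps>0$. We construct open sets $V_\ell^0\supset V_\ell^1\supset\cdots$ such that:
\begin{itemize}
\item[(G)] $(V^n_{(t,1)},\dots,V^n_{(t,k)})$ is $t$-good for all $t$ and $n$;
\item[(N)] if $R_n=(\ell_0,\dots,\ell_k;\eps)$, then no $(k+1)$-AP $y_0,\dots,y_k$ with step at least $\eps$ has $y_i\in\overline{V^n_{\ell_i}}$ for all $i$.
\end{itemize}
For $t=(I,m)$, start with $V^0_{(t,j)}=I$.

At stage $n$, let $R_n=(\ell_0,\dots,\ell_k;\eps)$. Choose indices $a<b<c$ so that $\ell_a,\ell_b,\ell_c$ are not three distinct labels of a single task. This is possible: a task has only $k$ labels, so among $\ell_0,\dots,\ell_k$ either two coincide or two belong to different tasks.

Apply Lemma~\ref{lem:two} to the current tuple of each task occurring in $\ell_a,\ell_b,\ell_c$. With a suitable choice of $p,q$ for each of these tasks, we obtain compact sets $F_\ell\subset V_\ell^{n-1}$ for all their labels, such that $F_{\ell_a},F_{\ell_b},F_{\ell_c}$ are finite subsets of $D$. For the labels of these tasks, let $V_\ell^n$ be the open $\delta$-neighborhood of $F_\ell$. For all other labels, let $V_\ell^n=V_\ell^{n-1}$. If $\delta$ is small, then $V_\ell^n\subset V_\ell^{n-1}$ and (G) holds.

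If (N) failed for arbitrarily small $\delta$, a passage to the limit would give a $(k+1)$-AP with step at least $\eps$ and with $y_a,y_b,y_c\in D$. These three points would be distinct and would satisfy
\[
(c-b)y_a-(c-a)y_b+(b-a)y_c=0,
\]
contrary to the choice of $D$. So a small $\delta$ completes stage $n$.

Now define
\[
C_\ell=\bigcap_n\overline{V_\ell^n},\qquad C_t=\bigcup_{j=1}^kC_{(t,j)},\qquad S=\bigcup_tC_t .
\]
The set $S$ is $\sigma$-compact, and by (N) it contains no $(k+1)$-AP. Let $t=(I,m)$ and $\phi\in\K_m$. Taking a convergent subsequence of the $k$-tuples of points supplied by (G), we find in $\phi(C_t)$ a $k$-AP with step at least $c_t$. In particular $\emptyset\ne C_t\subset\overline I$, so $S$ is dense in $\ui$.

Given $J$, pick $x\in S$ in its interior, and open rational intervals $I_m$ with $\overline{I_m}\subset J\cap(x-\frac1m,x+\frac1m)$. The set $C=\{x\}\cup\bigcup_mC_{(I_m,m)}$ is compact and has the required property.
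\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fail}]
By the Arzel\`a--Ascoli theorem, applied to the maps and to their inverses, $\HH_\omega\cap\HH_\omega^{-1}$ is $\sigma$-compact. Theorem~\ref{thm:fail} with $J=\ui$ gives (i).

For (ii), take the set $S$ given by Theorem~\ref{thm:fail} for $\K=\Lip\cap\Lip^{-1}$. If $\phi\in\HH$ is $C^1$, then $\phi'$ has no zero on some closed interval $J\subset(0,1)$. On $J$, the map $\phi$ agrees with a member of $\K$. Hence $\phi(S\cap J)$ contains a $k$-AP.
\end{proof}

The last proof combines two known devices: Behrend sets used as digit sets (compare Shmerkin \cite{Sh}), and bi-Lipschitz maps obtained by matching the pieces of two Cantor sets (compare Mattila and Saaranen \cite{MS}).

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
Let $R=(2/(1-\eps))^r>2$ for an integer $r\ge1$. Then $2^r=R^s$, where $s<1$ does not depend on $r$. By Behrend's theorem \cite{Be}, the interval $[0,N]$ contains an FAP set of $N^{1-o(1)}$ integers. So for a large $r$ there is an FAP set of integers $0=a_1<\dots<a_{2^r}\le R/4$.

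Let $0=b_1<\dots<b_{2^r}$ be the left endpoints of the intervals at stage $r$ in the construction of $M_\eps$. These intervals are disjoint and have length $1/R$. Each point of $M_\eps$ has a unique expansion $\sum_{n\ge0}b_{i_n}R^{-n}$, and we define
\[
h\Big(\sum_{n\ge0}b_{i_n}R^{-n}\Big)=\sum_{n\ge0}a_{i_n}R^{-n}.
\]
Suppose that the expansions of $x<y$ first differ at place $n$. Then $y-x$ is comparable to $R^{-n}$, uniformly in $n$. So is $h(y)-h(x)$: place $n$ contributes at least $R^{-n}$, and the later places contribute at most $\frac{R}{4(R-1)}R^{-n}<\frac12R^{-n}$ in absolute value. Thus $h$ is increasing and bi-Lipschitz, and it remains so when extended affinely across the gaps of $M_\eps$. Put $\phi=h/h(1)$.

If $h(x)+h(z)=2h(y)$ with $x,y,z\in M_\eps$, then $\sum_ne_nR^{-n}=0$, where each $e_n$ has the form $a_i+a_l-2a_j$ and $|e_n|\le R/2$. Since $\frac{R}{2(R-1)}<1$, a first nonzero integer $e_n$ could not be cancelled by the later terms. So all $e_n$ vanish. The digit set is FAP, and therefore $x=y=z$.
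\end{proof}

\end{document}
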